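# The Lerch Zeta Function of a Lattice: Zeta Integrals and Their Exact Domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lagarias and Li used zeta integrals to derive the functional equations of the Lerch zeta function and to decide when it is an $L^p$ function of its real parameters. This paper extends both theorems from $\mathbb Z\subset\mathbb R$ to every lattice $\Lambda\subset\mathbb R^d$, with one complex variable for each coordinate. The rational coordinate subspaces of $\Lambda$ determine an open polyhedral cone. The zeta integrals converge precisely on the tube over this cone, and satisfy functional equations there. For almost all parameters, the boundary of the tube is a natural boundary. Membership in $L^p$ is determined for all lattices, all points of the tube and all $0<p\le\infty$. Outside the tube, the terms of the defining series do not tend to zero.

## 1. Introduction

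Write $e(x)=e^{2\pi ix}$. For $0<a,c<1$, the *Lerch zeta function* $\zeta(s,a,c)=\sum_{n\ge0}e(na)(n+c)^{-s}$ is the average of the two series
$$L^k(s,a,c)=\sum_{n\in\mathbb Z}e(na)\operatorname{sgn}(n+c)^k|n+c|^{-s},\qquad k=0,1.$$
Its functional equation is due to Lerch [Le], and was put in symmetric form by Weil [We]. Lagarias and Li [LL] treated these series with zeta integrals in the manner of Tate. They showed that the completed series are entire and satisfy Weil's equations [LL, Theorem 2.1]. They also showed, for $1\le p\le\infty$, that a nonzero combination lies in $L^p([0,1]^2)$ exactly when $1-1/p<\Re(s)<1/p$ [LL, Theorem 2.4].

Now let $\Lambda\subset\mathbb R^d$ be any lattice. For $k\in\{0,1\}^d$, $s\in\mathbb C^d$ and $a,c\in\mathbb R^d$, consider
$$L^k_\Lambda(s,a,c)=\sum_{n\in\Lambda}e(n\cdot a)\chi_{k,s}(n+c),\qquad \chi_{k,s}(x)=\prod_{l=1}^d\operatorname{sgn}(x_l)^{k_l}|x_l|^{-s_l}.\tag{1.1}$$
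When $\Lambda$ is an ideal of a totally real field, this is the natural candidate for a Lerch zeta function of that field. We prove both theorems for (1.1), with no hypothesis on $\Lambda$ and with optimal ranges.

### 1.1. Overview

In general the singular hyperplanes of the terms of (1.1) are dense in the space of parameters $c$, and this changes the answer. A typical example, with $\theta$ irrational, is
$$\sum_{m,n\in\mathbb Z}\frac{e((m+\theta n)a_1+na_2)}{|m+\theta n+c_1|^{s_1}\,|n+c_2|^{s_2}}.$$
For almost all $(a,c)$ this series continues holomorphically to $\Re(s_1)<\Re(s_2)$ and no further. The continuation lies in $L^p$ exactly when
$$1-1/p<\Re(s_1)<\Re(s_2)<1/p.$$
Neither statement depends on how well $\theta$ is approximated by rationals.

### 1.2. Background and related work

Lagarias [La] interprets the one-dimensional functions, and their twists by Dirichlet characters, as Weil–Brezin transforms of homogeneous distributions. The series (1.1) follows this viewpoint. In higher dimension, Epstein [Ep] and Nori [No] treat homogeneous summands that are smooth away from the origin. Hirose and Sato [HS] prove a functional equation of Lerch type for normalized Shintani $L$-functions, which arise from sums over a cone spanned by lattice vectors. The small denominators in (1.1) do not occur in those series. They are closer to the ones in Hecke's work [He] on irrational rotations.

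Several ideas in the proofs come from elsewhere. The use of the diagonal orbit of a lattice to control sums with small denominators is familiar from Skriganov [Sk]. Lemma 3.2 is an application of Davenport's rescaling argument [Da], and is related to Margulis's description of divergent diagonal orbits [TW, Appendix]. Summation by finite differences, used in §5, is developed in [No] for steps belonging to the lattice. The normal families argument of §6 is modelled on those of M. Riesz, Agmon [Ag] and Breuer–Simon [BS].

## 2. Main results

Let $V$ be the covolume of $\Lambda$ and $\Lambda^*$ the dual lattice. Put $[d]=\{1,\dots,d\}$ and $\sigma=\Re(s)$. Call $I\subset[d]$ *rational* if the coordinate subspace $\mathbb R^I$ is spanned by vectors of $\Lambda$. For $i\ne j$, write $i\prec j$ if every rational set containing $j$ also contains $i$. Define
$$C(\Lambda)=\{\sigma\in\mathbb R^d:\sigma_i<\sigma_j\text{ whenever }i\prec j\},\qquad \mathcal T(\Lambda)=C(\Lambda)+i\mathbb R^d.$$

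The condition $a,c\notin\mathbb Z$ is replaced by a counting condition. For $u\in\mathbb R^d$ let $\operatorname{tr}u=\sum u_l$ and
$$N_c(u)=\#\{x\in\Lambda+c:|x_l|\le e^{u_l}\text{ for all }l\}.$$
Call $c$ *admissible* for $\Lambda$ if $N_c(u)\ll_\epsilon e^{\operatorname{tr}u+\epsilon|u|}$ for every $\epsilon>0$. This implies that $\Lambda+c$ avoids the coordinate hyperplanes. Call $(a,c)$ admissible if $c$ is admissible for $\Lambda$ and $a$ is admissible for $\Lambda^*$.

Almost every pair is admissible. Indeed, the mean of $N_c(u)$ over $c$ is $2^dV^{-1}e^{\operatorname{tr}u}$, so $\sum_{u\in\mathbb Z^d}N_c(u)e^{-\operatorname{tr}u-\epsilon|u|}$ has finite mean. For $\Lambda=\mathbb Z^d$, admissibility says exactly that no $a_l$ or $c_l$ is an integer.

Write $e^u=\operatorname{diag}(e^{u_l})$. For a Schwartz function $f$, define
$$\Theta_f(u)=\sum_{n\in\Lambda}e(n\cdot a)f(e^{-u}(n+c)),\qquad F_\Lambda(f;s,a,c)=\int_{\mathbb R^d}\Theta_f(u)e^{-s\cdot u}\,du.$$
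We call $F_\Lambda$ the *zeta integral* of $f$. Also put
$$\check f(y)=\int f(x)e(x\cdot y)\,dx,\qquad \gamma_k(s)=\prod_l\pi^{-(s_l+k_l)/2}\Gamma\Big(\frac{s_l+k_l}2\Big).$$

After studying the cone in §3, we prove the following in §4.

**Theorem 2.1** (Lattice Functional Equations). *Let $(a,c)$ be admissible.*

*(1) The zeta integral converges absolutely for every Schwartz function $f$ if and only if $s\in\mathcal T(\Lambda)$. It is holomorphic on this tube, and*
$$F_\Lambda(f;s,a,c)=V^{-1}e(-a\cdot c)\,F_{\Lambda^*}(\check f;\mathbf 1-s,-c,a).\tag{2.1}$$

*(2) The series (1.1) converges absolutely when $s\in\mathcal T(\Lambda)$ and all $\sigma_l>1$. Both $L^k_\Lambda$ and $\hat L^k_\Lambda=\gamma_kL^k_\Lambda$ continue holomorphically to $\mathcal T(\Lambda)$, where*
$$\hat L^k_\Lambda(s,a,c)=i^{k_1+\dots+k_d}\,V^{-1}e(-a\cdot c)\,\hat L^k_{\Lambda^*}(\mathbf 1-s,-c,a).\tag{2.2}$$

All these functions are *twisted periodic*, meaning that
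$$G(a+m,c+n)=e(-n\cdot a)G(a,c)\qquad(m\in\Lambda^*,\ n\in\Lambda).$$
Their absolute values are therefore functions on the torus $X=(\mathbb R^d/\Lambda^*)\times(\mathbb R^d/\Lambda)$. We take $L^p$ norms with respect to Haar probability measure on $X$. For $s\in\mathcal T(\Lambda)$, let $\mathcal E_s(\Lambda)$ be the span of the functions $\hat L^k_\Lambda(s,\cdot,\cdot)$. In §5 we determine its integrability.

**Theorem 2.2** ($L^p$-Membership). *Let $0<p\le\infty$.*

*(1) For $s\in\mathcal T(\Lambda)$, the space $\mathcal E_s(\Lambda)$ has dimension $2^d$. It is contained in $L^p$ if*
$$1-1/p<\sigma_l<1/p\qquad\text{for all }l.\tag{2.3}$$
*If (2.3) fails, its intersection with $L^p$ is zero.*

*(2) For $s\notin\mathcal T(\Lambda)$ and every $c$, the terms of a nontrivial linear combination of the series (1.1) do not tend to zero. In particular, that combination is not the Fourier series of an integrable function of $a$.*

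Divergence of the zeta integrals does not by itself exclude continuation by another method. We exclude it in §6.

**Theorem 2.3** (Natural Boundary). *Suppose $C(\Lambda)\neq\emptyset$, and let $\Phi=\sum_kb_kL^k_\Lambda$ with constants $b_k$ not all zero. For almost every $(a,c)$, the function $\Phi(\cdot,a,c)$ has no meromorphic continuation to a neighborhood of any boundary point of $\mathcal T(\Lambda)$.*

Lemma 3.1 below gives the following special cases.

1. For $d=1$ the tube is $\mathbb C$. We recover Theorems 2.1 and 2.4 of [LL], the latter with the added range $0<p<1$.
2. The tube is $\mathbb C^d$ exactly when every coordinate axis contains a nonzero lattice vector. Otherwise it misses the diagonal $s_1=\dots=s_d$.
3. The tube is nonempty exactly when $\Lambda$ has a triangular basis after a permutation of coordinates.
4. For an ideal in a totally real field of degree at least two, only $\emptyset$ and $[d]$ are rational, so the tube is empty. Thus $\mathbb Q$ is the only totally real field for which these zeta integrals have a common domain of absolute convergence.

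We do not treat inadmissible parameters, which for $d=1$ are the boundary cases studied in [LL].

**Notation.** We write $u(I)=\sum_{l\in I}u_l$ and
$$M(u)=\max_{I\text{ rational}}u(I).$$
The standard basis vectors are $\mathbf e_l$, the indicator vector of $I$ is $\mathbf 1_I$, and $\mathbf 1=\mathbf 1_{[d]}$. Implied constants may depend on $\Lambda$ and other fixed data, but never on the variables $u$, $t$, $T$ or $N$.

## 3. The cone of a lattice

Call $I$ a *lower set* of $\sigma$ if $\sigma_i\le\sigma_j$ for all $i\in I$ and $j\notin I$.

**Lemma 3.1.** *(i) We have $\sigma\in C(\Lambda)$ if and only if every lower set of $\sigma$ is rational.*

*(ii) We have $C(\Lambda^*)=\mathbf 1-C(\Lambda)$.*

*(iii) For every compact $K\subset C(\Lambda)\cap(\alpha,\beta)^d$ there is $\delta>0$ such that*
$$\sigma\cdot u\ge\delta|u|+\beta\operatorname{tr}u-(\beta-\alpha)M(u)\qquad(\sigma\in K,\ u\in\mathbb R^d).\tag{3.1}$$

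**Proof.** (i) Rational sets are closed under union and intersection. Hence $I$ is rational exactly when $j\in I$ and $i\prec j$ imply $i\in I$. Lower sets of a point of $C(\Lambda)$ have this property. Conversely, if $i\prec j$ and $\sigma_i\ge\sigma_j$, then the lower set $\{l:\sigma_l<\sigma_j\}\cup\{j\}$ is not rational.

(ii) A set is rational for $\Lambda$ exactly when its complement is rational for $\Lambda^*$. So duality reverses $\prec$.

(iii) For $\rho\in C(\Lambda)\cap(\alpha,\beta)^d$, part (i) gives
$$\rho\cdot u=\beta\operatorname{tr}u-\int_\alpha^\beta u(\{l:\rho_l\le t\})\,dt\ge\beta\operatorname{tr}u-(\beta-\alpha)M(u).\tag{3.2}$$
Apply this to $\rho=\sigma-\delta u/|u|$ with $\delta$ small. ∎

We use the following standard form of reduction theory [Ca]. Every lattice $\Gamma\subset\mathbb R^d$ can be written as
$$\Gamma=g\lambda\mathbb Z^d,\qquad \lambda=\operatorname{diag}(\lambda_l),\quad 0<\lambda_1\le\dots\le\lambda_d,\quad \|g\|,\|g^{-1}\|\ll_d1.\tag{3.3}$$
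The $\lambda_l$ are then comparable to the successive minima, and every subgroup of rank $r$ has covolume $\gg\lambda_1\cdots\lambda_r$.

Call a family of lattices *bounded* if their covolumes are $\ll1$ and their nonzero vectors have length $\gg1$. In that case all $\lambda_l\asymp1$. So there is an $R$ such that every translate of every member meets every cube of side $R-1$.

**Lemma 3.2.** *If $I$ is not rational, there is a sequence $\kappa\in\mathbb R^d$ with $|\kappa|\to\infty$ such that the lattices $e^{-\kappa}\Lambda$ are bounded and*
$$\operatorname{tr}\kappa=O(1),\qquad \kappa_l\ge-O(1)\ \ (l\in I),\qquad \kappa_l\le O(1)\ \ (l\notin I).\tag{3.4}$$
*Consequently, for $\sigma\notin C(\Lambda)$ there is a sequence with $|\kappa|\to\infty$, with $e^{-\kappa}\Lambda$ bounded, and with $\sigma\cdot\kappa\le O(1)$.*

**Proof.** Apply (3.3) to $\Gamma=e^{-T\mathbf 1_I}\Lambda$ with $T\ge0$. Then $e^{-T}\ll\lambda_l\ll1$. Gaussian elimination with row pivoting gives $g=Pg_1g_2$. Here $P$ is a permutation matrix, $g_1$ is lower unipotent with entries of modulus at most one, and $g_2$ is upper triangular. Thus $g_1^{\pm1}$ and $g_2^{\pm1}$ are bounded.

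Define $\kappa$ by $e^\kappa=P\lambda P^{-1}e^{T\mathbf 1_I}$. Then
$$e^{-\kappa}\Lambda=P(\lambda^{-1}g_1\lambda)(\lambda^{-1}g_2\lambda)\mathbb Z^d.$$
Since the $\lambda_l$ increase, $\lambda^{-1}g_1\lambda$ and its inverse are bounded. The matrix $\lambda^{-1}g_2\lambda$ is upper triangular with diagonal entries of modulus $\asymp1$. By considering the last nonzero coordinate, we see that it sends nonzero integer vectors to vectors of length $\gg1$. Hence the lattices $e^{-\kappa}\Lambda$ are bounded. Also $\kappa_l=T\mathbf 1_I(l)+\log\lambda_{\pi(l)}$ for a permutation $\pi$, and (3.4) follows.

Suppose $\kappa$ stays bounded along a sequence $T\to\infty$. Then $|I|$ of the $\lambda_l$ are $\ll e^{-T}$. So $\Lambda$ contains $|I|$ independent vectors whose coordinates are $O(1)$ on $I$ and $O(e^{-T})$ off $I$. These vectors belong to a fixed finite set, so for large $T$ they lie in $\mathbb R^I$. This contradicts the hypothesis. Therefore $|\kappa|\to\infty$.

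For the last assertion, take a lower set $I$ of $\sigma$ that is not rational. Choose $\tau$ with $\sigma_l\le\tau$ on $I$ and $\sigma_l\ge\tau$ off $I$. Then (3.4) gives
$$\sigma\cdot\kappa=\tau\operatorname{tr}\kappa+\sum_l(\sigma_l-\tau)\kappa_l\le O(1).\qquad∎$$

## 4. Analytic continuation for zeta integrals

Fix an admissible pair $(a,c)$. Let $\Theta^*$ denote the series $\Theta$ formed with $\Lambda^*$ and the pair $(-c,a)$, which is admissible for $\Lambda^*$. Poisson summation gives
$$\Theta_f(u)=V^{-1}e(-a\cdot c)\,e^{\operatorname{tr}u}\,\Theta^*_{\check f}(-u).\tag{4.1}$$

Let $I$ be rational. Adding a vector of $\Lambda\cap\mathbb R^I$, we can make the $I$-coordinates of any point of $\Lambda+c$ bounded without changing the others. So if $N_c(u)\ne0$, the count remains nonzero when each $u_l$ with $l\in I$ is replaced by a fixed constant. Admissibility now gives, for every $\epsilon>0$,
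$$N_c(u)\ne0\quad\Longrightarrow\quad u(I^c)\ge-\epsilon|u|-O_\epsilon(1).\tag{4.2}$$

**Lemma 4.1.** *Let $0<\eta<1$. Then $\Theta_f(u)\ll e^{\eta|u|}$. Outside the set*
$$\mathcal R_\eta=\{u:|\operatorname{tr}u|\le\eta|u|,\ M(u)\le\eta|u|\},$$
*we have $\Theta_f(u)\ll_Be^{-B|u|}$ for every $B$.*

**Proof.** For every $B'$, the decay of $f$ gives
$$\Theta_f(u)\ll_{B'}\sum_{t=0}^\infty e^{-B't}N_c(u+t\mathbf 1).\tag{4.3}$$
Hence $\Theta_f(u)\ll e^{\operatorname{tr}u+\eta|u|}$. Applying this bound to $\Theta^*$ in (4.1) proves the first assertion.

Suppose $u(I^c)<-\eta|u|$ for some rational $I$. By (4.2) with $\epsilon=\eta/2$, only terms with $t\ge\eta|u|/(4d)-O(1)$ occur in (4.3). Taking $B'$ large gives the required decay. With $I=\emptyset$, this covers $\operatorname{tr}u<-\eta|u|$.

In the remaining case $u(I)>\eta|u|$ for some rational $I$, possibly $I=[d]$. Since $I^c$ is rational for $\Lambda^*$, the preceding argument applies to $\Theta^*_{\check f}(-u)$. Now use (4.1). ∎

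**Proof of Theorem 2.1.** (1) Let $\sigma$ range over a compact subset of $C(\Lambda)$. For small $\eta$, inequality (3.1) gives $\sigma\cdot u\ge(\delta/2+\eta)|u|$ on $\mathcal R_\eta$. By Lemma 4.1, the zeta integral converges absolutely and locally uniformly on the tube. Integrating (4.1) gives (2.1).

Now let $\sigma\notin C(\Lambda)$, and take $\kappa$ from Lemma 3.2. The sets $e^{-\kappa}(\Lambda+c)$ are uniformly separated, and each contains a point of $[1,R]^d$. Along a subsequence these points converge to some $x$. Choose a smooth $f$ equal to one near $x$ and supported in a sufficiently small ball about $x$. For large $|\kappa|$ we then have $|\Theta_f(u)|=1$ on a ball of fixed radius about $\kappa$. Since $e^{-\sigma\cdot\kappa}\gg1$, the zeta integral is not absolutely convergent.

(2) Let $\sigma\in C(\Lambda)\cap(1,\beta)^d$. Grouping points by the sizes of their coordinates gives
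$$\sum_{x\in\Lambda+c}|\chi_{k,s}(x)|\ll\sum_{u\in\mathbb Z^d}e^{-\sigma\cdot u}N_c(u).$$
By (3.1) with $\alpha=1$,
$$\sigma\cdot u-\operatorname{tr}u\ge\delta|u|+(\beta-1)\min_{I\text{ rational}}u(I^c).$$
Together with (4.2) and admissibility, this bounds each summand by $O(e^{-\delta|u|/2})$. So the series converges absolutely.

In this region we may integrate term by term. The result is
$$F_\Lambda(f;s,a,c)=2^{-d}\sum_k\Big(\int_{\mathbb R^d}f(x)\chi_{k,\mathbf 1-s}(x)\,dx\Big)L^k_\Lambda(s,a,c).$$
For $\phi_k(x)=\prod_lx_l^{k_l}e^{-\pi x_l^2}$ this becomes
$$\hat L^k_\Lambda(s,a,c)=2^dF_\Lambda(\phi_k;s,a,c).\tag{4.4}$$
This continues $\hat L^k_\Lambda$ to the tube. It also continues $L^k_\Lambda$, because $1/\gamma_k$ is entire. Since $\check\phi_k=i^{k_1+\dots+k_d}\phi_k$, equation (2.2) follows from (2.1). ∎

## 5. Integrability in the parameters

We now regard $\Theta_f(u)$ as a function of $(a,c)$.

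**Lemma 5.1.** *For $0<p\le2$ there is a Schwartz seminorm $\nu$ such that*
$$\|\Theta_f(u)\|_p^p\le\nu(f)^p\exp\big(\operatorname{tr}u-(2-p)M(u)\big).$$

**Proof.** Apply (3.3) to $\Gamma=e^{-u}\Lambda$. A change of variables preserving Haar probability measure turns $\Theta_f(u)$ into
$$\sum_{n\in\lambda\mathbb Z^d}e(n\cdot a)(f\circ g)(n+c).$$
Put $S=\{l:\lambda_l<1\}$ and $\rho=\prod_{l\in S}\lambda_l^{-1}$, and apply Poisson summation in the coordinates in $S$. The resulting sum runs over a rectangular lattice $\Gamma'$ with spacings $\max(\lambda_l,\lambda_l^{-1})\ge1$. Its absolute value is
$$\ll\nu(f)\,\rho\,\big(1+\operatorname{dist}((a_S,c_{S^c}),\Gamma')\big)^{-2d/p}.$$
The covolume of $\Gamma'$ is $\rho^2\prod\lambda_l\asymp\rho^2e^{-\operatorname{tr}u}$. Hence
$$\|\Theta_f(u)\|_p^p\ll\nu(f)^p\rho^{p-2}e^{\operatorname{tr}u}.$$

For rational $I$, the subgroup $e^{-u}(\Lambda\cap\mathbb R^I)$ has covolume $\asymp e^{-u(I)}$. This covolume is also $\gg\lambda_1\cdots\lambda_{|I|}\ge\rho^{-1}$. Thus $\rho\gg e^{M(u)}$, which proves the lemma. ∎

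Splitting the integral in (4.4) into unit cubes gives, for any $u^0\in\mathbb R^d$,
$$\hat L^k_\Lambda(s)=\sum_{u\in u^0+\mathbb Z^d}e^{-s\cdot u}\Theta_{f_{k,s}}(u),\qquad f_{k,s}(x)=2^d\int_{[0,1]^d}\phi_k(e^{-y}x)e^{-s\cdot y}\,dy.\tag{5.1}$$
The functions $f_{k,s}$ are bounded in Schwartz space when $s$ is bounded.

For lower bounds we use the operators
$$U_{l,h}f(x)=f(x+h\mathbf e_l),\qquad W_{l,h}f(x)=e(hx_l)f(x).$$
Under the map $f\mapsto\Theta_f(0)$ they correspond to
$$U_{l,h}G(a,c)=G(a,c+h\mathbf e_l),\qquad W_{l,h}G(a,c)=e(hc_l)G(a+h\mathbf e_l,c).$$
On twisted periodic functions these preserve every $L^p$ norm. For $p<\infty$ they tend strongly to the identity as $h\to0$. Given an integer $A\ge4$, put
$$D_u=\prod_{l=1}^d(U_{l,e^{u_l}}-1)^A(W_{l,e^{-u_l}}-1)^A.$$
All factors commute, since the two steps in each coordinate have product one.

**Lemma 5.2.** *Suppose all $|\sigma_l|<A-2$. There are functions $h_{k,s}(x)\ll\prod_l(1+|x_l|)^{-2}$, linearly independent in $L^2(\mathbb R^d)$ as $k$ varies, with the following property. If $s\in\mathcal T(\Lambda)$, then for each $u$,*
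$$D_u\hat L^k_\Lambda(s)=e^{-s\cdot u}\Theta_{h_{k,s}}(u)\quad\text{almost everywhere}.\tag{5.2}$$

**Proof.** Put $h_{k,s}=\gamma_k(s)D_0\chi_{k,s}$. This is a tensor product, so for the bound and the independence we may take $d=1$. With $\Delta=U_{1,1}-1$, we have
$$h_{k,s}(x)=\gamma_k(s)(e(x)-1)^A\Delta^A\chi_{k,s}(x)\qquad(x\notin\mathbb Z).$$
The factor $(e(x)-1)^A$ makes this bounded near the integers, and $\Delta^A\chi_{k,s}(x)\ll|x|^{-\sigma-A}$ for large $|x|$. This proves the bound, locally uniformly in $s$ away from the poles of $\gamma_k$.

At a pole $s=-m$ we have $\chi_{k,s}(x)=x^m$, which $\Delta^A$ annihilates. So $h_{k,s}(x)$ is holomorphic there, and the bound persists by the maximum principle. Its value at the pole is a nonzero multiple of $(e(x)-1)^A\Delta^A(x^m\log|x|)$.

Every nontrivial combination of $h_{0,s}$ and $h_{1,s}$ therefore equals $(e(x)-1)^A\Delta^Ag$ for some $g$. If $s$ is not a nonpositive integer, $g$ is a nontrivial combination of $\chi_{0,s}$ and $\chi_{1,s}$. If $s=-m$, it is a nontrivial combination of $x^m\log|x|$ and $x^m\operatorname{sgn}x$. In both cases $g$ has no smooth extension across zero, while $\Delta^Ag-(-1)^Ag$ is smooth near zero. Hence $\Delta^Ag\neq0$, which proves independence.

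Homogeneity gives $\gamma_k(s)D_u\chi_{k,s}(x)=e^{-s\cdot u}h_{k,s}(e^{-u}x)$. For almost every $(a,c)$, the finitely many pairs occurring on the left of (5.2) are all admissible. Then (5.2) holds term by term for $\sigma\in C(\Lambda)\cap(1,A-2)^d$. Both sides are holomorphic over the convex set $C(\Lambda)\cap(2-A,A-2)^d$, so the identity holds there too. ∎

**Proof of Theorem 2.2.** (1) Suppose (2.3) holds, so that $p<2$. Apply (3.1) with $\alpha=1-1/p$ and $\beta=1/p$. By Lemma 5.1, the term indexed by $u$ in (5.1) has $L^p$ norm $\ll e^{-\delta|u|}$. Thus the sum lies in $L^p$, including when $p<1$.

Conversely, let $G=\sum b_k\hat L^k_\Lambda(s)$ with the $b_k$ not all zero. Choose $A$ large and put $h=\sum b_kh_{k,s}\ne0$. Parseval's identity in $a$, followed by integration in $c$, gives
$$\|\Theta_h(u)\|_2^2=V^{-1}e^{\operatorname{tr}u}\|h\|_2^2.\tag{5.3}$$
By (5.2) we have $G\ne0$, which proves the assertion about dimension.

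Suppose $G\in L^p$ with $p\le2$, and take $u=t\mathbf e_l$. The factors of $D_u$ commute and are uniformly bounded. As $t\to+\infty$ or $t\to-\infty$, one of them tends strongly to zero. Hence $\|D_uG\|_p\to0$ in both limits.

Every translate of $e^u[0,1]^d$ contains $O(\max(1,e^t))$ points of $\Lambda$. So $\|\Theta_h(u)\|_\infty\ll\max(1,e^t)$. Combining (5.2), (5.3) and the inequality $\|\cdot\|_2^2\le\|\cdot\|_p^p\|\cdot\|_\infty^{2-p}$, we obtain
$$\|D_uG\|_p^p\gg e^{(1-p\sigma_l)t}\max(1,e^t)^{p-2}.$$
The limit $t\to-\infty$ forces $\sigma_l<1/p$, and the limit $t\to+\infty$ forces $\sigma_l>1-1/p$. In particular $G\notin L^2$, which also settles $p>2$.

(2) The function $b(x)=\sum_kb_k\prod_l\operatorname{sgn}(x_l)^{k_l}$ is a nonzero constant on some orthant. Let $Q$ be the reflection of $[1,R]^d$ into that orthant, and take $\kappa$ from Lemma 3.2. Each box $e^\kappa Q$ contains a point of $\Lambda+c$. The corresponding term has modulus $\gg e^{-\sigma\cdot\kappa}\gg1$. Since $|\kappa|\to\infty$, infinitely many of these points are distinct. ∎

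**Remark.** For $s\notin\mathcal T(\Lambda)$, even the difference equations have no solution. That is, with $h\neq0$ as above, no measurable twisted periodic $G$ satisfies $D_uG=e^{-s\cdot u}\Theta_h(u)$ for all $u$. Indeed, along the sequence of Lemma 3.2 we would have $D_\kappa G\to0$ in measure. But $|e^{-s\cdot\kappa}|\gg1$, while $\Theta_h(\kappa)$ is uniformly bounded and has $L^2$ norm $\asymp1$.

## 6. The natural boundary

We may assume that $C(\Lambda)$ is neither empty nor $\mathbb R^d$. Points with exactly one pair of equal coordinates are dense in its boundary. Fix $s^0$ whose real part is such a point. After relabelling, this real part lies in
$$\mathcal F=\{\sigma:\sigma_1<\dots<\sigma_i=\sigma_j<\dots<\sigma_d\},\qquad j=i+1,\quad i\prec j.$$
Then $l\prec m$ implies $l<m$. Hence every set $[m]$ is rational, whereas $[i-1]\cup\{j\}$ is not. Put
$$v=\mathbf e_j-\mathbf e_i,\qquad w=s_j-s_i,\qquad \Omega=\{s:\sigma_1<\dots<\sigma_d,\ \Re(w)<1\}\subset\mathcal T(\Lambda).$$
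Let $\mathcal B$ be a sufficiently small open ball about $s^0$. Then
$$\mathcal B\cap\mathcal T(\Lambda)=\mathcal B\cap\Omega=\mathcal B\cap\{\Re(w)>0\}.$$
Moreover, throughout $\Omega\cup\mathcal B$ we have $\Re(w)<1$ and $\sigma':=\sigma-\Re(w)\mathbf e_j\in\mathcal F$.

**Lemma 6.1.** *There is a sequence $T_N\to\infty$ for which the lattices $\Gamma_N=e^{-T_Nv}\Lambda$ are bounded.*

**Proof.** Apply Lemma 3.2 to $I=[i-1]\cup\{j\}$. Subgroups of bounded lattices have covolume $\gg1$, so $\kappa([m])\le O(1)$ for all $m$. With (3.4), the case $m=i-1$ gives $\kappa_l=O(1)$ for $l<i$. The case $m=j$, together with $\operatorname{tr}\kappa=O(1)$, gives $\kappa_l=O(1)$ for $l>j$. Thus $\kappa=\kappa_jv+O(1)$, and $\kappa_j\to+\infty$. ∎

Write $T=T_N$, and consider the rescaled differences
$$G_N(s)=e^{Tw}(W_{j,e^{-T}}-1)\Phi(s).$$
Let $b(x)$ be the function from the proof of Theorem 2.2(2). Where (1.1) converges absolutely, we have
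$$G_N(s,a,c)=\sum_{n\in\Lambda}e(n\cdot a)(e(x_j)-1)b(x)\chi_{0,s}(x),\qquad x=e^{-Tv}(n+c).\tag{6.1}$$
Fix a real point $\sigma^*\in\Omega$ with all coordinates greater than one. Let $Y_N(c)$ be the sum of the absolute values of the terms of (6.1) at $s=\sigma^*$.

**Lemma 6.2.** *For each compact $K\subset\Omega\cup\mathcal B$ and all sufficiently small $q>0$,*
$$\|G_N(s)\|_q^q\ll\frac1{\Re(w)}\quad(s\in K\cap\Omega),\qquad \|Y_N\|_q\ll1,$$
*uniformly in $N$.*

**Proof.** Put $M'(u)=\max\{u([m]):0\le m\le d,\ m\ne i\}$. Then $M(u+Tv)\ge M'(u)$. Let $u^\perp$ be the orthogonal projection of $u$ to $v^\perp$.

The sublevel sets of a point of $\mathcal F$ are the sets $[m]$ with $m\neq i$. Applying the identity in (3.2) to $\sigma'-\delta u^\perp/|u^\perp|$, or to $\sigma'$ if $u^\perp=0$, therefore gives
$$\sigma\cdot u\ge\Re(w)u_j+\delta|u^\perp|+\beta\operatorname{tr}u-(\beta-\alpha)M'(u),\tag{6.2}$$
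provided $\sigma'$ stays in a compact subset of $\mathcal F\cap(\alpha,\beta)^d$.

Use (5.1) with $u^0=Tv$, and put $f_s=\sum b_kf_{k,s}/\gamma_k(s)$. This gives
$$G_N(s)=\sum_{u\in\mathbb Z^d}e^{-s\cdot u}(W_{j,e^{-T}}-1)\Theta_{f_s}(u+Tv).$$
The operator $W_{j,e^{-T}}-1$ replaces $f_s(x)$ by $(e(e^{u_j}x_j)-1)f_s(x)$. For $u_j\le0$, every Schwartz seminorm of this function is $O(e^{u_j})$. For $u_j>0$ we use only that $W_{j,e^{-T}}$ is an isometry. Lemma 5.1 and (6.2), with $\alpha=1-1/q$ and $\beta=1/q$, now give
$$\|G_N(s)\|_q^q\ll\sum_{u\in\mathbb Z^d}\min(1,e^{qu_j})\,e^{-q\Re(w)u_j-q\delta|u^\perp|}\ll\frac1{\Re(w)}+\frac1{1-\Re(w)}.\tag{6.3}$$
For the last step, write $u=u'+u_jv$ with $u'_j=0$, so that $|u^\perp|\asymp|u'|$. This proves the first bound.

Next, we have
$$Y_N(c)\ll\sum_{u\in\mathbb Z^d}\min(1,e^{u_j})e^{-\sigma^*\cdot u}N_c(u+Tv).$$
The mean of $N_c(u+Tv)$ is $O(e^{\operatorname{tr}u})$. The projection of $\Lambda$ along each $\mathbb R^{[m]}$ is a lattice, so this count is nonzero with probability $O(e^{\operatorname{tr}u-M'(u)})$. By Hölder's inequality, its $q$-th power has mean $O(e^{\operatorname{tr}u-(1-q)M'(u)})$. Now (6.2), with $\alpha=1$ and $\beta=1/q$, bounds $\|Y_N\|_q^q$ by the sum in (6.3) at $s=\sigma^*$. ∎

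**Proof of Theorem 2.3.** Fix $H>0$. Let $E\subset X$ be the set of admissible pairs for which $\Phi(\cdot,a,c)$ extends holomorphically to $\mathcal B$ with modulus at most $H$. This set is measurable by Montel's theorem.

It suffices to show that $E$ is null. Indeed, a polar set contains no open piece of a real hypersurface, so any meromorphic continuation is holomorphic along an open part of the boundary. Countably many choices of $s^0$, $\mathcal B$ and $H$ therefore cover all cases. Suppose, then, that $|E|>0$.

*Step 1: choice of a pair.* Let $E_N$ consist of those $(a,c)\in E$ with $(a+e^{-T}\mathbf e_j,c)\in E$. Then $|E_N|\to|E|$. For pairs in $E_N$, the function $G_N$ is holomorphic on the connected set $\Omega\cup\mathcal B$, and
$$|G_N(s)|\le2He^{T\Re(w)}\qquad(s\in\mathcal B).\tag{6.4}$$

Let $(K_r)$ be a compact exhaustion of $\Omega\cup\mathcal B$. By Lemma 6.2 and Jensen's inequality, the mean of $\log^+|G_N(s)|$ over $X$ is $O_r(1+\log(1/\Re(w)))$ for $s\in K_r\cap\Omega$. This bound is integrable in $s$. Using (6.4) where $\Re(w)\le0$, we obtain
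$$\int_{E_N}\int_{K_r}\log^+|G_N|\ll_r1.\tag{6.5}$$

Choose $R$ for the bounded family $(\Gamma_N)$ as in §3. Call $c$ *$\eta$-regular for $N$* if every $x\in e^{-Tv}(\Lambda+c)\cap[-R,R]^d$ satisfies
$$|e(x_j)-1|\ge\eta,\qquad |2x_l+y_l|\ge\eta\quad\text{for all }l\text{ and all }y\in\Gamma_N\cap[-3R,3R]^d.$$
There are $O(1)$ such vectors $y$, so the excluded $x$ form a set of volume $O(\eta)$. Hence $c$ fails to be regular with probability $O(\eta)$, uniformly in $N$.

By (6.5), Lemma 6.2 and Markov's inequality, we can choose $\eta>0$ and constants $A_0,A_1,\dots$ with the following property. For all large $N$, the conditions
$$(a,c)\in E_N,\quad c\text{ is }\eta\text{-regular for }N,\quad Y_N(c)\le A_0,\quad \int_{K_r}\log^+|G_N|\le A_r\ \ (r\ge1)$$
hold on a set of measure at least $|E|/2$. Some pair $(a,c)$ satisfies them for infinitely many $N$. Fix this pair and restrict to those $N$.

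*Step 2: the functions $G_N$ tend to zero.* The functions $\log^+|G_N|$ are subharmonic, and their integrals over compact sets are bounded. So $(G_N)$ is a normal family on $\Omega\cup\mathcal B$. By (6.4), each limit vanishes on $\mathcal B\cap\{\Re(w)<0\}$, and hence identically. In particular, $G_N\to0$ at every point with real part $\sigma^*$.

Put $\operatorname{Log}x=(\log|x_l|)_l$. With $x$ as in (6.1), the restriction of $G_N$ to $\Re(s)=\sigma^*$ is the Fourier transform of the measure
$$\mu_N=\sum_{n\in\Lambda}e(n\cdot a)(e(x_j)-1)b(x)\chi_{0,\sigma^*}(x)\,\delta_{\operatorname{Log}x}.$$
Its total variation is at most $A_0$. Fourier inversion and dominated convergence give
$$\int\psi\,d\mu_N\to0\qquad\text{for every }\psi\in C_c^\infty(\mathbb R^d).\tag{6.6}$$

*Step 3: an isolated atom.* Let $Q$ be the reflection of $[1,R]^d$ into an orthant where $b\ne0$. Choose $x\in e^{-Tv}(\Lambda+c)\cap Q$. By regularity, its coefficient in $\mu_N$ has modulus $\gg1$.

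Suppose another point $x'\in e^{-Tv}(\Lambda+c)$ satisfies $\big||x'_l|-|x_l|\big|<\eta_1$ for all $l$, where $\eta_1<\min(\eta,1)$. Then $y=x'-x$ lies in $\Gamma_N\cap[-3R,3R]^d$. Since $|x_l+x'_l|=|2x_l+y_l|\ge\eta$, the coordinates $x_l$ and $x'_l$ have the same sign. Thus $|y_l|<\eta_1$ for all $l$. For a small fixed $\eta_1$ this is impossible, because the lattices $\Gamma_N$ are bounded.

So $\mu_N$ has an atom of modulus $\gg1$ in $[0,\log R]^d$, at distance $\gg1$ from every other atom. Pass to a subsequence along which its position converges. A bump function $\psi$ with small support, equal to one near the limit, then contradicts (6.6). ∎
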